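# The Exact Regret of Thompson Sampling with Dirichlet Priors, with Application to Bayes Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the expected regret of Thompson sampling up to a vanishing error. Rewards lie in $[0,1]$ and the prior is a Dirichlet process, which covers the Beta–Bernoulli, multinomial and non-parametric versions of the algorithm. Under conditions met by almost every Bernoulli instance, the expected number of pulls of a suboptimal arm equals
$$\frac{\log T-\frac12\log\log T+c}{\mathcal K_{\inf}}+o(1),$$
with an explicit constant $c$. We also prove a finite-time bound that has the optimal leading constant and is uniform in the gaps. It rests on a new inequality for the reciprocal of a Dirichlet tail probability. As a first application, non-parametric Thompson sampling has worst-case regret $O(\sqrt{KT\log K})$. As a second, Thompson sampling is asymptotically Bayes optimal: the ratio of its Bayes regret to that of the exact dynamic programming solution tends to one.

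## 1 Introduction

Thompson sampling (TS) draws a mean for each arm from its posterior and pulls the arm with the largest draw. It was proposed for clinical trials (Thompson, 1933) and is now a standard method in online experimentation and reinforcement learning. For bounded rewards the conjugate prior is a Dirichlet process, so the behavior of TS is governed by the tails of Dirichlet weighted sums.

TS is known to attain the $\log T$ lower bound of Lai and Robbins (1985) and Burnetas and Katehakis (1996). This was shown for Bernoulli rewards by Kaufmann et al. (2012) and Agrawal and Goyal (2013), and for multinomial and bounded rewards by Riou and Honda (2020). Belomestny et al. (2023) obtained Gaussian-type bounds for Dirichlet sums and deduced a remainder $O(\log^{9/10}T)$ that is free of the support size. This paper asks what the regret actually is, and how it compares with that of the optimal Bayesian strategy.

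We give three answers. First, we expand the regret on a fixed instance down to $o(1)$. Second, we prove a finite-time bound with leading term $\log(T\Delta^2)/\mathcal K_{\inf}$ and a doubly logarithmic remainder. Third, we find the asymptotics of the optimal Bayes regret under Dirichlet process priors, and show that TS attains them. To our knowledge, the first result and the Bayes optimality of TS are new even for Thompson's original Bernoulli algorithm.

Earlier second-order results concern other algorithms and are one-sided. Upper bounds with a negative $\log\log T$ term are due to Honda and Takemura (2015), Garivier et al. (2022) and, for Gaussian rewards, Ren and Zhang (2024). Garivier et al. (2019) gave a lower bound of that order. For Gaussian TS, Fan and Glynn (2022) proved a law of large numbers and a central limit theorem, and Han (2026) described the first-order arm-pull dynamics. The terms computed here are much smaller than the fluctuations in those limit theorems.

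On the Bayesian side, Lai (1987) found the optimal $\log^2T$ regret in one-parameter exponential families and attained it with an index policy; see also Kaufmann (2018). Sellke and Valiant (2026) showed that TS is within a factor two of optimal for a different criterion, the number of mistakes.

**Notations.** For a law $\nu$ on $[0,1]$ with mean $\mu$, and $y\in[0,1)$, put
$$\mathcal K(\nu,y)=\inf\{\mathrm{KL}(\nu,\eta):\eta\text{ on }[0,1]\text{ has mean}\ge y\}=\max_{0\le\lambda\le 1/(1-y)}\mathbb E_{X\sim\nu}\log(1+\lambda(y-X)).\tag{1}$$
For $y>\mu$ the maximizer $\lambda(y)$ is unique and equals $\partial_y\mathcal K(\nu,y)$. These facts are due to Honda and Takemura (2010). Pinsker's inequality gives $\mathcal K(\nu,y)\ge2(y-\mu)_+^2$.

We write $|\rho|$ for the total mass of a measure, $\log_+=\max(\log,0)$, and $\gamma$ for Euler's constant. The variables $E_0,E_1,\dots$ are independent standard exponentials. Positive constants $c,C$ may change from line to line.

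## 2 Main Results

There are $K\ge2$ arms with laws $\nu_a$ on $[0,1]$ and means $\mu_a$. Let $\mu^\star=\max_a\mu_a$, $\Delta_a=\mu^\star-\mu_a$ and $\mathcal K_a=\mathcal K(\nu_a,\mu^\star)$. If $N_a(T)$ counts the pulls of arm $a$ in $T$ rounds, the regret is $R_T=\sum_a\Delta_a\mathbb EN_a(T)$.

Let $X_{a,1},X_{a,2},\dots$ be the successive rewards of arm $a$. An arm is *at level $n$* when it has been pulled $n$ times. Fix a finite measure $\rho$ on $[0,1]$. In each round of $\mathrm{TS}(\rho)$, an arm $a$ at level $n$ receives as its *score* the mean of an independent draw from the Dirichlet process $\mathrm{DP}(\rho+\sum_{i\le n}\delta_{X_{a,i}})$. An arm with the largest score is pulled.

Thompson's algorithm is $\rho=\delta_0+\delta_1$ with Bernoulli rewards. Multinomial TS has $\rho$ supported on a grid, and non-parametric TS has $\rho=\delta_1$.

Suppose $\mu^\star<1$. Call a suboptimal arm $a$ *regular* if $\mathbb E_{\nu_a}[(1-\mu^\star)/(1-X)]\in(1,\infty]$. Equivalently, the maximizer $\lambda_a$ in (1) at $y=\mu^\star$ is interior. For such an arm define
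$$\xi(x)=\log(1+\lambda_a(\mu^\star-x)),\qquad S_n=\sum_{i\le n}\xi(X_{a,i}),\qquad s^2=\mathbb E_{\nu_a}(1-e^{-\xi})^2 .$$
The function $\xi$ is bounded, and under $\nu_a$ we have $\mathbb E\xi=\mathcal K_a$ and $\mathbb Ee^{-\xi}=1$. We say that $\xi$ is *non-arithmetic* if its law is not carried by a lattice $d\mathbb Z$.

**Theorem 1.** *Let the support of $\rho$ contain $1$, and let $a$ be a regular arm with $\xi$ non-arithmetic. Then $\mathrm{TS}(\rho)$ satisfies*
$$\mathcal K_a\,\mathbb EN_a(T)=\log T-\tfrac12\log\log T+c_a+o(1),$$
*where*
$$c_a=\gamma+\frac{\mathbb E\xi^2}{2\mathcal K_a}-\int\xi\,d\rho-\frac12\log\frac{2\pi e\,s^2}{\mathcal K_a}-\sum_{n\ge1}\frac1n\,\mathbb E\frac{S_n}{e^{S_n}-1}.$$
*If $\xi$ is arithmetic, the expansion holds with $O(1)$ in place of $c_a+o(1)$.*

Here $x/(e^x-1)$ equals $1$ at $x=0$. The next theorem holds at every horizon and needs no regularity. Put
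$$\ell_a=\log(16+T\Delta_a^2),\qquad r=\lceil\rho([0,1))\rceil,\qquad r'=(r-1)_+ .$$

**Theorem 2.** *Let $\rho(\{1\})\ge1$. For all $K$, all $T$, all instances and all suboptimal arms $a$, $\mathrm{TS}(\rho)$ satisfies the following.*

*(i) If $\mu^\star\le1-q$ with $q>0$, then, with $C$ depending only on $q$ and $|\rho|$,*
$$\mathbb EN_a(T)\le\frac{\ell_a}{\mathcal K_a}+C\,\frac{\log\ell_a}{\Delta_a^2}.$$

*(ii) In all cases $\mathbb EN_a(T)\le C(1-\mu_a)^{-r'}\ell_a/\Delta_a^2$, with $C$ depending only on $|\rho|$.*

Both theorems use the following deviation bound. Let $p_{a,n}(y)$ be the probability, given the rewards, that a score of arm $a$ at level $n$ exceeds $y$. We drop the arm index when it is clear.

**Proposition 1.** *Let $\rho(\{1\})\ge1$, $y\in[0,1)$ and $\bar\lambda=1/(1-y)$. Define*
$$M_n(\lambda)=(1+\lambda y)^r\prod_{i\le n}\bigl(1+\lambda(y-X_i)\bigr),\qquad H_n=\max_{0\le\lambda\le\bar\lambda}\log M_n(\lambda).$$
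*Then, with an absolute constant $C$,*
$$\frac1{p_n(y)}\le C\sqrt{1+H_n}\,e^{H_n}\qquad\text{and}\qquad\frac1{p_n(y)}\le C+C\int_0^{\bar\lambda}M_n(\lambda)\log_+M_n(\lambda)\,\frac{d\lambda}\lambda .$$

**Discussion.**

- An arm is regular if it has an atom at $1$, or a density bounded below near $1$. Remark 1 shows that the coefficient $-\frac12$ can change without regularity.
- For Bernoulli arms with $0<\mu_a<\mu^\star<1$,
$$\xi(1)=\log\frac{\mu_a}{\mu^\star},\qquad \xi(0)=\log\frac{1-\mu_a}{1-\mu^\star},\qquad s^2=\frac{\Delta_a^2}{\mu_a(1-\mu_a)}.$$
The full expansion holds unless $\xi(1)/\xi(0)$ is rational.
- The other arms affect $c_a$ only through $\mu^\star$, even when several are optimal. The prior enters only through the linear term $\int\xi\,d\rho$.
- For the multinomial algorithm of Belomestny et al. (2023), Theorem 2 replaces the remainder $O(\log^{9/10}T)$ by $O(\log\log T)$, still free of the support size. On regular arms the true remainder is negative.
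- KL-UCB-switch with known horizon satisfies $\mathcal K_a\mathbb EN_a(T)\le\log T-\log\log T+O(1)$ (Garivier et al., 2022). When all suboptimal arms are regular, its regret is therefore smaller than that of TS by an amount that tends to infinity.
- The first inequality of Proposition 1 is a version, up to constants, of the lower bound of Belomestny et al. (2023). The second is the new tool. Since $M_n(\lambda)$ is a product of independent factors, its right-hand side can be averaged over the rewards without losing a power of $n$.

## 3 Application: Worst-case regret

**Corollary 1.** *If $\rho(\{1\})\ge1$ and $\rho([0,1))\le1$, then $\mathrm{TS}(\rho)$ satisfies $R_T\le C\sqrt{KT\log K}$ on every instance, with $C$ depending only on $|\rho|$.*

*Proof.* Here $r'=0$, and $\Delta\mapsto\log(16+T\Delta^2)/\Delta$ is decreasing. Theorem 2(ii) gives $R_T\le T\Delta+CK\log(16+T\Delta^2)/\Delta$ for every $\Delta>0$. Take $\Delta=\sqrt{K\log K/T}$. ∎

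The corollary covers non-parametric TS on arbitrary laws on $[0,1]$. This order was known for parametric versions of TS (Agrawal and Goyal, 2013; Jin et al., 2023). The minimax order is $\sqrt{KT}$.

## 4 Application: Bayes optimality of Thompson sampling

Now draw $\nu_1,\dots,\nu_K$ independently from $\mathrm{DP}(\rho)$. Bandits of this kind go back to Clayton and Berry (1985). Let $\mathrm{BR}_T(\pi)$ be the regret of a strategy $\pi$ averaged over this prior. Let $\mathrm{BR}_T^\star$ be its infimum over all strategies, including those that know $T$ and $\rho$.

**Theorem 3.** *Let $\rho(\{0\})\ge1$ and $\rho(\{1\})\ge1$. Then $\max_{b\ge2}\mu_b$ has a bounded density $g$, and*
$$\lim_{T\to\infty}\frac{\mathrm{BR}_T(\mathrm{TS}(\rho))}{\log^2T}=\lim_{T\to\infty}\frac{\mathrm{BR}^\star_T}{\log^2T}=\frac K2\,\mathbb E\bigl[\operatorname{Var}(\nu_1)\,g(\mu_1)\bigr]\in(0,\infty).$$
*The strategy $\mathrm{TS}(\delta_1)$, which does not know $\rho$, has the same limit.*

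For Bernoulli arms with uniform priors the limit is $\frac{K-1}{2(K+1)}$, which is Lai's constant. Optimality on each fixed instance does not imply Theorem 3, because the Bayes regret comes from gaps $T^{-t}$ with $0<t<\frac12$. The proof, in Appendix B, uses the uniformity of Theorem 2.

## 5 Proof of the main results

### 5.1 Preliminary estimates

Fix an arm with mean $\mu$ and put $\omega=\rho+\sum_{i\le n}\delta_{X_i}$. Its score is distributed as $\int x\,d\Gamma/\Gamma([0,1])$, where $\Gamma$ is a gamma random measure with shape $\omega$. For bounded $h$ with $\inf h>-1$, we have $\mathbb Ee^{-\int h\,d\Gamma}=\exp(-\int\log(1+h)\,d\omega)$. Tilting by $e^{-\int h\,d\Gamma}$ turns $\Gamma$ into $(1+h)^{-1}\Gamma$. Hence, for $0<\lambda<1/(1-y)$ and conditionally on the rewards,
$$p_n(y)=e^{-f(\lambda)}\,\mathbb E[e^{Y};Y<0]\le e^{-f(\lambda)},\tag{2}$$
where
$$f(\lambda)=\int\log(1+\lambda(y-x))\,d\omega,\qquad Y=\int u\,d\Gamma,\qquad u(x)=\frac{\lambda(y-x)}{1+\lambda(y-x)} .$$
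Chernoff's bound with $h=\pm\varepsilon(y-x)/4$, and the inequality $(1+z)^{-1}\le1-z+2z^2$ for $|z|\le\frac12$, give for $0<\varepsilon\le1$
$$\max\bigl\{\mathbb Ep_n(\mu+\varepsilon),\ \mathbb E[1-p_n(\mu-\varepsilon)]\bigr\}\le2^{|\rho|}e^{-n\varepsilon^2/8}.\tag{3}$$

Put $G_{b,n}(y)=1/p_{b,n}(y)-1$. Let $Z_T(y)$ count the rounds up to $T$ in which all scores are at most $y$. The next lemma is a form of an argument of Agrawal and Goyal (2013).

**Lemma 1.** *Given the rewards, the expected number of rounds in which arm $b$ is at level $n$ and all scores are at most $y$ does not exceed $G_{b,n}(y)$. In particular, $\mathbb E[Z_T(y)\mid\text{rewards}]\le\min\{T,\sum_nG_{b,n}(y)\}$.*

*Proof.* Let $F_t$ be the event that in round $t$ arm $b$ is at level $n$ and all other scores are at most $y$. Given $F_t$, the score of $b$ exceeds $y$ with probability $p=p_{b,n}(y)$. In that case $b$ is pulled, which happens at most once at level $n$. So $p\sum_t\mathbb P(F_t)\le1$. The required expectation is $(1-p)\sum_t\mathbb P(F_t)$. ∎

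**Lemma 2.** *(a) Let $\rho(\{1\})\ge1$, $0<\varepsilon\le\frac12$ and $y=\mu-\varepsilon\ge0$. Put $\bar\lambda=1/(1-y)$ and $\ell=\log(16+T\varepsilon^2)$. Then $\sum_n\mathbb EG_n(y)<\infty$ and, with $C$ depending only on $|\rho|$,*
$$\mathbb E\min\Bigl\{T,\sum_nG_n(y)\Bigr\}\le\frac{C\bar\lambda^{r'}}{\varepsilon^2}\bigl(\log\ell+\min\{\ell,\bar\lambda\}\bigr).$$

*(b) Suppose only that the support of $\rho$ contains $1$, and fix $y\in[0,1)$. Then $p_n(y)\ge e^{-C(n+1)}$ with $C=C(y,\rho)$. If $y<\mu$, then $\sum_n\mathbb EG_n(y)<\infty$.*

*Proof.* (a) Note that $1\le\bar\lambda\le1/\varepsilon$. Put $J(\lambda)=\sum_nM_n(\lambda)\log_+M_n(\lambda)$. Proposition 1 gives
$$\sum_nG_n(y)\le C\sum_n(1-p_n(y))+C\int_0^{\bar\lambda}J(\lambda)\frac{d\lambda}\lambda .$$
By (3), the first sum has mean at most $C/\varepsilon^2$.

Tilt the reward law by the density $(1+\lambda(y-x))/(1-\lambda\varepsilon)$, and write $\tilde{\mathbb E}$ for the new expectation. With $D_n=\sum_{i\le n}(y-X_i)$,
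$$\mathbb EM_n(\lambda)\log_+M_n(\lambda)\le(1+\lambda)^re^{-n\lambda\varepsilon}\,\lambda\,\tilde{\mathbb E}(r+D_n)_+ .$$
The tilted mean of $y-X$ is $-\varepsilon+\lambda\operatorname{Var}(X)/(1-\lambda\varepsilon)$. It is at most $-\varepsilon+\lambda/2$ for $\lambda\le1$, and at most $1$ in all cases.

For $\lambda\le\varepsilon$, Hoeffding's lemma gives $\tilde{\mathbb E}(r+D_n)_+\le\varepsilon^{-1}\tilde{\mathbb E}e^{\varepsilon(r+D_n)}\le C\varepsilon^{-1}e^{-3n\varepsilon^2/8}$. So $\mathbb EJ(\lambda)\le C\lambda/\varepsilon^3$, and this range contributes at most $C/\varepsilon^2$.

For $\lambda\ge\varepsilon$, we use $\tilde{\mathbb E}(r+D_n)_+\le r+n\lambda+\sqrt n$. Summing over $n$ gives
$$\mathbb EJ(\lambda)\le C(1+\lambda)^r/\varepsilon^2.\tag{4}$$
This already proves that $\sum_n\mathbb EG_n(y)<\infty$.

Next we use the truncation at $T$. The mixture $W_n=\int_{\varepsilon/2}^{\bar\lambda}M_n(\lambda)\lambda^{-3}d\lambda$ is a nonnegative supermartingale. Since $(1+\lambda)^r\le C\bar\lambda^{r'}(1+\lambda)$, Ville's inequality shows that $A=\{\sup_nW_n<T\}$ satisfies
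$$T\,\mathbb P(A^c)\le W_0\le C\bar\lambda^{r'}/\varepsilon^2 .$$
Suppose $\lambda\ge\varepsilon$ and $M_n(\lambda)\ge1$. Concavity of $\log M_n$ gives $M_n\ge M_n(\lambda)^{1/2}$ on $[\lambda/2,\lambda]$, so $W_n\ge M_n(\lambda)^{1/2}\lambda^{-2}$. Hence on $A$ we have $\log_+M_n(\lambda)\le2\log_+(T\lambda^2)$ for all $n$, and
$$\mathbb E[J(\lambda);A]\le2(1+\lambda)^r\log_+(T\lambda^2)/(\lambda\varepsilon).$$
With (4), the range $\lambda\ge\varepsilon$ therefore contributes at most
$$\frac{C\bar\lambda^{r'}}{\varepsilon^2}\int_\varepsilon^{\bar\lambda}(1+\lambda)\min\Bigl\{1,\frac{\varepsilon(\ell+2\log(\lambda/\varepsilon))}\lambda\Bigr\}\frac{d\lambda}\lambda .$$
The summand $1$ in $1+\lambda$ yields at most $\log\ell+C$, as one sees by splitting at $\lambda=\varepsilon\ell$. The summand $\lambda$ yields at most $\bar\lambda$. It also yields at most $2\varepsilon\log(1/\varepsilon)(\ell+4\log(1/\varepsilon))\le C\ell$.

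(b) Take $y<x_0<x_1<1$. The prior weight of $[x_1,1]$ is a gamma variable $\Gamma_1$ of positive shape. Thus $\mathbb P((x_1-y)\Gamma_1>v)\ge c\,\mathbb P((x_0-y)E_0>v)$ for all real $v$. It follows that $p_n(y)\ge c\,p'_n(y/x_0)$, where the prime refers to the prior $\delta_1+\lceil|\rho|\rceil\delta_0$ and the rewards $\min(X_i,x_0)/x_0$. Moving these rewards to $0$ gives $p'_n(y/x_0)\ge(1-y/x_0)^{n+\lceil|\rho|\rceil}$.

If $y<\mu$, choose $x_0$ with $\mathbb E\min(X,x_0)>y$. Then $cG_n(y)\le1-p_n(y)+G_n'(y/x_0)$. The expectations are summable by (3), part (a) and the monotonicity of $G_n'$. ∎

### 5.2 Proof of Theorem 1

We represent the time between pulls by geometric variables, as Fan and Glynn (2022) do. We then restart the process shortly before its last pull, as in the nonlinear renewal theory of Lai and Siegmund (1979). Constants may depend on the instance and on $\rho$. Write $\mathcal K=\mathcal K_a$ and
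$$L=\log T,\qquad y_\pm=\mu^\star\pm L^{-2},\qquad m=\lfloor L/\mathcal K-L^{2/3}\rfloor,\qquad m'=\lceil L/\mathcal K+L^{2/3}\rceil .$$
Call an event *likely* if its complement has probability $o(1/L)$.

**Step 1: the other arms act as a fixed threshold.** We show that two events are likely:

- **(A)** Every pull of $a$ from a level at least $m$ has score above $y_-$.
- **(B)** In at least $T-T/L$ of the first $T$ rounds, all scores are at most $y_+$.

Let $\Delta$ be the smallest positive gap, $y_1=\mu^\star-\Delta/2$ and $Z=Z_\infty(y_1)$. By Lemmas 1 and 2(b), $\mathbb EZ<\infty$. For a suboptimal arm $b$, let $Q_b(t)$ count the rounds up to $t$ in which $b$ is at a level at least $C\log t$ and scores above $y_1$. If $C$ is large, (3) gives, for $t\ge2$,
$$N_b(t)\le C\log t+1+Z+Q_b(t),\qquad\mathbb EQ_b(t)\le1/t.\tag{5}$$
Since $Z$ is integrable, with probability $1-o(1/t)$ some optimal arm has reached level $t/(2K)$ after round $t$.

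By Lemma 1, the probability that all scores are ever at most $y$ while arm $b$ is at level $n$ is at most $\mathbb E\min\{1,G_{b,n}(y)\}\le2\mathbb E[1-p_{b,n}(y)]$. Summing (3) over the optimal arms and over $n\ge t/(2K)$ gives
$$\mathbb P(\text{all scores are}\le\mu^\star-\varepsilon\text{ in some round after }t)\le o(1/t)+C\varepsilon^{-2}e^{-t\varepsilon^2/(16K)},$$
where the first term does not depend on $\varepsilon$.

Apply this with $(t,\varepsilon)=(m,\Delta/2)$ and with $(\lceil L^5\rceil,L^{-2})$. On a likely event, a pull violating (A) must then occur by round $\lceil L^5\rceil$ and have score above $y_1$. By (3), this has probability at most $CL^5e^{-cm}$. So (A) is likely.

By (3) again, the expected number of rounds whose winning score exceeds $y_+$ is at most $\sum_{b,n}\min\{1,T\mathbb Ep_{b,n}(y_+)\}=O(L^5)$. Markov's inequality shows that (B) is likely.

**Step 2: the exact tail.** Put $u_i=1-e^{-\xi(X_i)}$ and $U_k=\sum_{i\le k}u_i$. This is a centered walk with bounded steps of variance $s^2$. By Hoeffding's inequality, it is likely that
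$$\max_{k\le m'}\Bigl(|S_k-k\mathcal K|+|U_k|+\Bigl|\sum_{i\le k}u_i^2-ks^2\Bigr|\Bigr)\le\sqrt L\log L,\qquad\max_{m\le k\le m'}|U_k-U_m|\le L^{1/3}\log L.$$
Work on this event. Let $y\in\{y_-,y_+\}$ and $c_0L\le k\le m'$, with $c_0>0$ small and fixed. Uniformly in these choices, the function $f$ in (2) satisfies
$$f(\lambda_a)=S_k+\int\xi\,d\rho+O(1/L),\qquad\lambda_af'(\lambda_a)=U_k+O(1),\qquad-\lambda_a^2f''(\lambda_a)=ks^2+O(\sqrt L\log L).$$
Also $f'''=O(L)$ near $\lambda_a$. Hence the concave function $f$ has its maximum at a point $\hat\lambda=\lambda_a+O(L^{-1/2}\log L)$, and
$$f(\hat\lambda)=S_k+\int\xi\,d\rho+\frac{U_k^2}{2ks^2}+o(1).$$

Use (2) at $\hat\lambda$. Then $Y$ is centered, with variance $v=\int u^2d\omega=(1+o(1))ks^2$, and $|u|$ is bounded by a constant $\bar u$. So $Y/\sqrt v$ is asymptotically standard normal. For large $v$, the modulus of its characteristic function is
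$$\exp\Bigl(-\frac12\int\log\Bigl(1+\frac{t^2u^2}v\Bigr)d\omega\Bigr)\le\Bigl(1+\frac{t^2\bar u^2}v\Bigr)^{-v/(2\bar u^2)}\le\frac1{1+t^2/2}.$$
By Fourier inversion its density converges uniformly, so $\mathbb E[e^Y;Y<0]=(1+o(1))(2\pi v)^{-1/2}$. Thus
$$\log\frac1{p_k(y_\pm)}=S_k+\int\xi\,d\rho+\frac12\log(2\pi s^2k)+\frac{U_k^2}{2ks^2}+o(1).\tag{6}$$
Define
$$\zeta=\int\xi\,d\rho+\frac12\log\frac{2\pi s^2L}{\mathcal K}+\frac{U_m^2}{2ms^2}.$$
Using (6), and Lemma 2(b) at the threshold $(1+\mu^\star)/2$ for $k<c_0L$, we obtain
$$\frac1{p_k(y_\pm)}=e^{S_k+\zeta+o(1)}\quad(m\le k\le m'),\qquad\frac1{p_k(y_\pm)}\le Te^{-\mathcal KL^{2/3}/2}\quad(k<m).\tag{7}$$

**Step 3: waiting times.** Fix $\delta>0$. With $(E_k)$ independent of the rewards, put
$$N^\pm=\min\Bigl\{n\ge m:\sum_{k=m}^nE_ke^{S_k+\zeta}>e^{\pm\delta}T\Bigr\}.$$
It is likely that $N^\pm\le m'$, because $S_{m'}\ge L+\mathcal KL^{2/3}/2$ and $E_{m'}\ge L^{-2}$ are likely. Independent geometric variables with parameters $p_k$ can be realized as $V_k=1+\lfloor E_k/\log\frac1{1-p_k}\rfloor$. Then
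$$(1-p_k)E_k/p_k\le V_k\le1+E_k/p_k.$$
We use a separate coupling for each bound.

*Upper bound.* For each level $k$, draw in advance the sequence of scores that arm $a$ will use at that level. Let $V_k$ be the index of the first one above $y_-$. On (A), leaving a level $k\ge m$ takes at least $V_k$ rounds. By (7), it is likely that $\sum_{k=m}^{N^+}V_k>T$. So $N_a(T)\le N^+$ is likely.

*Lower bound.* Call a round *quiet* if all scores other than that of $a$ are at most $y_+$. For each level $k$, draw a separate sequence of scores for $a$ to use in quiet rounds. Let $V_k$ be the index of the first one above $y_+$. At most $V_k$ quiet rounds are spent at level $k$. By (7) and Markov's inequality, $\sum_{k<m}V_k\le T/L$ is likely. So it is likely that
$$\sum_{k<N^-}V_k\le T/L+m'+(1+o(1))e^{-\delta}T<T-T/L.$$
Together with (B), this shows that $N_a(T)\ge N^-$ is likely.

**Step 4: expectations.** Put $w=L-S_m-\zeta$. Then $|w|\le CL$ always, and $w\ge\mathcal KL^{2/3}/2$ is likely. Given the first $m$ rewards, $N^\pm-m$ has the law of $\tau(w\pm\delta)$ in Lemma 4 of Appendix C. The hypothesis $\mathbb Ee^{-\xi/2}<1$ of that lemma follows from Lemma 3.

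By (5) and Lemma 4, both $N_a(T)$ and $N^-$ are at most $CL$ plus a uniformly integrable term. Events of probability $o(1/L)$ thus contribute $o(1)$ to their means. Therefore
$$\mathbb EN^--o(1)\le\mathbb EN_a(T)\le\mathbb EN^++o(1).$$
Lemma 4, with its constant $\kappa$, and the identity $\mathbb EU_m^2=ms^2$ give
$$\mathcal K\,\mathbb EN^\pm=\mathcal Km+\mathbb Ew\pm\delta+\kappa+o(1)=L-\int\xi\,d\rho-\frac12\log\frac{2\pi s^2L}{\mathcal K}-\frac12+\kappa\pm\delta+o(1).$$
Letting $\delta\to0$ proves the theorem. In the arithmetic case, $\kappa+o(1)$ is replaced by $O(1)$. ∎

**Remark 1.** Suppose instead that $\mathbb E_{\nu_a}[(1-\mu^\star)/(1-X)]=1-\beta<1$. Suppose also that $\rho=\alpha\delta_1+\rho'$ with $\alpha>0$, where $\nu_a$ and $\rho'$ are supported away from $1$. Then $\xi(x)=\log\frac{1-x}{1-\mu^\star}$. Tilting only the weights on $[0,1)$, with $\lambda=1/(1-y_\pm)$, gives
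$$p_k(y_\pm)=e^{-S_k-\int\xi\,d\rho'+o(1)}\,\mathbb E[e^Y\bar F_\alpha(Y)],$$
where $\bar F_\alpha$ is the gamma tail of shape $\alpha$. Here $Y$ is exponentially concentrated around $(1+o(1))k\beta$, and $e^v\bar F_\alpha(v)\sim c\,v^{\alpha-1}$. So (7) holds with $\zeta=(1-\alpha)\log L+\text{const}$. The other steps are unchanged and give
$$\mathcal K_a\mathbb EN_a(T)=\log T+(\alpha-1)\log\log T+O(1).$$

### 5.3 Proof of Theorem 2

Drop the index $a$ from $\Delta_a$, $\ell_a$, $\mathcal K_a$ and $p_{a,n}$, and let $\star$ be an optimal arm. Put $\Lambda(y)=\mathbb E\min\{T,\sum_nG_{\star,n}(y)\}$. For $y_1\le y_2$ and an integer $m\ge0$, we claim that
$$\mathbb EN_a(T)\le m+\sum_{n\ge m}\mathbb P\bigl(p_n(y_2)>e^{-\ell}\bigr)+Te^{-\ell}+\Lambda(y_1)+\Lambda(y_2)\,\mathbb E\sup_{n\ge m}p_n(y_1).\tag{8}$$

The first three terms cover the pulls from levels below $m$ and the pulls with score above $y_2$. By Lemma 1, the fourth covers the pulls with score at most $y_1$. In any remaining pull, all scores are at most $y_2$, while arm $a$ is at a level $n\ge m$ and scores above $y_1$. Conditioning on all scores being at most $y_2$ cannot raise the probability of that last event above $p_n(y_1)$. Lemma 1 and the independence of the rewards of $a$ and $\star$ give the last term.

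We take $y_1=\mu^\star-\Delta/2$ throughout. Note that $Te^{-\ell}\le\Delta^{-2}$.

For (ii), take $m=0$ and $y_2=y_1$. By (3), the sum in (8) is at most $\sum_n\min\{1,Ce^{\ell-n\Delta^2/32}\}\le C\ell/\Delta^2$. Lemma 2(a) bounds the last two terms, since $1-y_1\ge(1-\mu_a)/2$.

For (i), take $y_2=\mu^\star-\Delta/\ell$ and $m=\lfloor\ell/(2\mathcal K)\rfloor$. Let $S_n$ now be the walk of Lemma 3 in Appendix C at $y_2$, with $\lambda=(1-1/\ell)\lambda(y_2)$. By that lemma its drift $d$ satisfies
$$(1-1/\ell)^{1+2/q}\,\mathcal K\le d\le\mathcal K .$$
By (2), $p_n(y_2)\le\ell^{|\rho|}e^{-S_n}$. Put $b=\ell+|\rho|\log\ell$, so that $md\le b/2$. By Lemma 3 and Chebyshev's inequality, the first two terms of (8) total at most
$$\sum_{n\ge0}\mathbb P(S_n<b)+\sum_{n<m}\mathbb P(S_n\ge b)\le\frac{b+C}d+\frac{Cm^2d}{b^2}\le\frac{\ell+C\log\ell}{\mathcal K}.$$
Lemma 2(a) gives $\Lambda(y_1)\le C\log\ell/\Delta^2$ and $\Lambda(y_2)\le C\ell^2\log\ell/\Delta^2$.

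Finally, let $S'_n$ be the walk at $y_1$ with $\lambda=\lambda(y_1)/2$. Its drift is at least $c\mathcal K$, and $p_n(y_1)\le C\min\{1,e^{-S_n'}\}$. Apply Ville's inequality to the supermartingale $(e^{-S_n'/2})_{n\ge m}$ and integrate the tail. This gives
$$\mathbb E\sup_{n\ge m}p_n(y_1)\le C\,\mathbb Ee^{-S'_m/2}\le Ce^{-cm\mathcal K}\le Ce^{-c\ell},$$
where we used $\mathcal K\le\log(1/q)$. So the last term of (8) is at most $C/\Delta^2$. Since $\mathcal K\ge2\Delta^2$, part (i) follows. ∎

# Appendix

## A Proof of Proposition 1

We use two facts about a log-concave random variable $Y$ (Lovász and Vempala, 2007, Lemma 5.4 and Theorem 5.14). First, $\mathbb P(Y\ge\mathbb EY)\ge1/e$. Second, if $Y$ has mean $0$ and variance $1$, its density is at least an absolute constant on $[-\frac19,\frac19]$. Linear combinations of independent exponentials are log-concave.

Reduce the prior mass at $1$ to one, and replace the rest of $\rho$ by $r\delta_0$. This can only decrease $p_n(y)$. Let $(x_i)$ list the rewards together with $r$ zeros, and put $V=\sum_iE_i(y-x_i)$. Integrating out the weight at $1$ gives
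$$p_n(y)\ge p:=\mathbb Ee^{-\bar\lambda V_+}.$$

Write $M=M_n$ and $H=H_n$. If $H=0$, then $\mathbb EV=M'(0)\le0$, so $p\ge1/e$ and both inequalities hold. Otherwise let $\lambda>0$ maximize $M$, and put
$$u_i=\frac{\lambda(y-x_i)}{1+\lambda(y-x_i)}<1,\qquad Y=\sum_iE_iu_i,\qquad s^2=\sum_iu_i^2 .$$
Tilting by $e^{-\lambda V}$ gives
$$p=e^{-H}\,\mathbb E\exp\bigl(Y-(\bar\lambda/\lambda)Y_+\bigr).\tag{9}$$

Let $\mathcal J$ be the integral in the proposition. Concavity gives $\log M((1-\delta)\lambda)\ge(1-\delta)H$. Integrating over $0\le\delta\le1/H$, we get
$$\mathcal J\ge ce^H\qquad\text{if }H\ge2.\tag{10}$$
If $\lambda=\bar\lambda$, then $\mathbb EY\ge0$, and (9) gives $p\ge e^{-H}\mathbb P(Y\ge0)\ge e^{-H-1}$. With (10), both inequalities follow.

Suppose now that $\lambda<\bar\lambda$, so that $\sum_iu_i=0$. Put $D=\max\{1,\lambda/(\bar\lambda-\lambda)\}$. The exponential in (9) is at least $1/e$ on one of the intervals $[-D,0]$ and $[0,D]$. By the density bound,
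$$1/p\le Ce^H(1+s/D).\tag{11}$$

Let $\psi(u)=-\log(1-u)-u=\int_0^ut(1-t)^{-1}dt$. Since $x_i\le1$, we have $u_i\ge-D$. Therefore
$$H=\sum_i\psi(u_i)\ge\frac{s^2}{4D}.\tag{12}$$
Thus $s/D\le2\sqrt H$, and (11) proves the first inequality. The second inequality follows from the first when $H<2$. It follows from (10) and (11) when $H\ge2$ and $s<2$.

It remains to treat $H\ge2$ and $s\ge2$. Since $\psi(z)\le z^2$ for $z\le\frac12$, for $0\le\delta\le1/s$ we have
$$\log M((1-\delta)\lambda)=H-\sum_i\psi(\delta u_i)\ge H-1.$$
Hence $\mathcal J\ge ce^HH/s\ge ce^Hs/(4D)$ by (12). Combining this with (10) and (11) completes the proof. ∎

## B Proof of Theorem 3

Fix an arm $a$. Write $\mu$ and $\sigma^2$ for its mean and variance, so that $\sigma^2>0$ almost surely. Put $\bar\mu=\max_{b\ne a}\mu_b$, $\Delta=(\bar\mu-\mu)_+$, $N=N_a(T)$ and $L=\log T$. The Bayes regret is the sum over arms of $\mathbb E[\Delta N]$.

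**Preliminaries.** Since $\rho\ge\delta_0+\delta_1$, we can write $\mu=BU+(1-B)\mu'$ with independent $B,U,\mu'$. Here $U$ is uniform and $B\sim\mathrm{Beta}(2,|\rho|-2)$, with $B=1$ if $|\rho|=2$. So $\mu$ has a density $F'$ bounded by $\mathbb E[1/B]=|\rho|-1$. Hence $g=(K-1)F^{K-2}F'$ is bounded, and $g(\mu)>0$ almost surely.

Choose $x_0<1$ with $\rho([0,x_0])>r'$. We have $1-\mu\ge(1-x_0)\nu_a([0,x_0])$, and $\nu_a([0,x_0])$ is a beta variable with first parameter above $r'$. So $\mathbb E(1-\mu)^{-r'}<\infty$.

Almost surely $\mu$ is a Lebesgue point of $g$. Integration by parts and the substitution $x=T^{-t}$ then give, for $0\le t_1<t_2\le\frac12$,
$$\frac1{L^2}\int_{T^{-t_2}}^{T^{-t_1}}\frac{2\sigma^2\log(Tx^2)}x\,g(\mu+x)\,dx\longrightarrow2\sigma^2g(\mu)\int_{t_1}^{t_2}(1-2t)\,dt.\tag{13}$$
For $(t_1,t_2)=(0,\frac12)$ the limit is $\sigma^2g(\mu)/2$.

**Upper bound.** Condition on $\nu_a$. Gaps $\Delta\le T^{-1/2}$ contribute $O(1)$ to $\mathbb E[\Delta N\mid\nu_a]$, because $N\le T$. By Theorem 2(ii), gaps $\Delta\ge1/L$ contribute $O(L\log L)$.

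For the gaps in between, taking $\lambda=\Delta/\sigma^2$ in (1) gives $\mathcal K_a\ge(1-o(1))\Delta^2/(2\sigma^2)$. By Theorem 2(i) with $q=(1-\mu)/2$, and by (13),
$$\limsup_TL^{-2}\,\mathbb E[\Delta N\mid\nu_a]\le\sigma^2g(\mu)/2.$$
Theorem 2(ii) also gives $L^{-2}\mathbb E[\Delta N\mid\nu_a]\le C(1-\mu)^{-r'}$ for $T\ge2$, which is integrable. The reverse Fatou lemma yields the upper bound for $\mathrm{TS}(\rho)$. The same argument, with $r'=0$, applies to $\mathrm{TS}(\delta_1)$.

**Lower bound.** It suffices to consider a sequence of strategies with Bayes regret $O(L^2)$. Put $e_n(y)=\int_y^1p_n(x)\,dx$. Given the history and the laws of the other arms, the posterior of $\nu_a$ is $\mathrm{DP}(\rho+\sum_{i\le N}\delta_{X_i})$. Every pull of another arm costs at least $(\mu-\bar\mu)_+$. Hence
$$\mathbb E[(T-N)e_N(\bar\mu)]=\mathbb E[(T-N)(\mu-\bar\mu)_+]=O(L^2).\tag{14}$$

Fix $\delta\in(0,\frac14)$ and define
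$$\mathcal I=[T^{\delta-1/2},T^{-\delta}],\qquad n(x)=(1-4\delta)\frac{2\sigma^2\log(Tx^2)}{x^2}.$$
For large $T$ we have $n(x)\le T/2$ on $\mathcal I$. Let $\mathcal G_T$ be the event that
$$p_n(\mu+(1+\delta)x)\ge(Tx^2)^{\delta-1}\qquad\text{for all }x\in\mathcal I\text{ and }n\le n(x).$$
This event is independent of $\bar\mu$. We claim that almost surely it holds for all large $T$.

Let $\hat\nu_n$ be the empirical law, with mean $\hat\mu_n$ and variance $\hat\sigma_n^2$. Put $y=\mu+(1+\delta)x$ and $d=(y-\hat\mu_n)_+$. In Proposition 1 we have $H_n\le n\mathcal K(\hat\nu_n,y)+O(1)$. For $n\le\sqrt L$ this is $O(\sqrt L)$, whereas $\log(Tx^2)\ge2\delta L$.

For $\sqrt L<n\le n(x)$, the strong law and the law of the iterated logarithm give, uniformly,
$$\hat\sigma_n^2\to\sigma^2,\qquad d\to0,\qquad \sqrt n\,|\hat\mu_n-\mu|=O(\sqrt{\log L}).$$
Use in (1) the law with density $z\mapsto1+d(z-\hat\mu_n)/\hat\sigma_n^2$ with respect to $\hat\nu_n$. It shows that $\mathcal K(\hat\nu_n,y)\le d^2/(2(\hat\sigma_n^2-d))$. In both ranges of $n$, therefore,
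$$H_n\le\bigl((1+\delta)^2(1-4\delta)+o(1)\bigr)\log(Tx^2).$$
Since $(1+\delta)^2(1-4\delta)<1-\delta$, the first inequality of Proposition 1 proves the claim.

Let $\mathcal B=\mathcal G_T\cap\{\Delta\in\mathcal I,\ N\le n(\Delta)\}$. On this event,
$$(T-N)e_N(\bar\mu)\ge\frac T2\,\delta\Delta\,(T\Delta^2)^{\delta-1}\ge\frac{\delta T^{2\delta^2}}{2\Delta}\ge\frac{\delta T^{2\delta^2}}{2L}\,\Delta\,n(\Delta).$$
By (14), $\mathbb E[\Delta\,n(\Delta);\mathcal B]\to0$. Consequently
$$\mathbb E[\Delta N]\ge\mathbb E[\Delta\,n(\Delta);\ \mathcal G_T,\ \Delta\in\mathcal I]-o(1).$$
Divide by $L^2$, apply Fatou's lemma and (13), and let $\delta\to0$. This gives $\liminf_TL^{-2}\mathbb E[\Delta N]\ge\mathbb E[\sigma^2g(\mu)]/2$. Summing over the arms completes the proof. ∎

## C Technical Lemmas

**Lemma 3.** *Let $\nu$ have mean $\mu<y\le1-q$, and let $0<\lambda\le\lambda(y)$. Let $S_n$ be the random walk with steps $\xi=\log(1+\lambda(y-X))$, $X\sim\nu$, and drift $d=\mathbb E\xi$. Then $d\ge\mathcal K(\nu,y)\lambda/\lambda(y)$ and, with constants depending only on $q$,*
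$$\mathbb E\xi^2\le Cd,\qquad\mathbb Ee^{-\xi/2}\le1-cd,\qquad\sum_{n\ge0}\mathbb P(S_n<b)\le\frac{b+C}d\quad(b>0).$$
*Moreover, $\mathcal K(\nu,y')\ge\bigl(\frac{y'-\mu}{y-\mu}\bigr)^{2/q}\mathcal K(\nu,y)$ for $\mu<y'\le y$.*

*Proof.* The objective in (1) is concave, vanishes at $0$ and is nondecreasing up to $\lambda(y)$. This gives the bound on $d$, and also $\mathbb Ee^{-\xi}\le1$. So $\phi(z)=e^{-z}-1+z$ satisfies $\mathbb E\phi(\xi)\le d$.

We have $\xi\le\log(1/q)$. For $z\le\log(1/q)$,
$$z^2\le C\phi(z),\qquad\tfrac12(1-e^{-z/2})^2\ge c\,\phi(z),\qquad e^z-1-z\le\phi(z)/q,$$
where we may take $c\le\frac12$. The first inequality bounds $\mathbb E\xi^2$. The second rearranges to $e^{-z/2}\le1-cz+(\frac12-c)(e^{-z}-1)$, which bounds $\mathbb Ee^{-\xi/2}$.

By Wald's identity, the first time at which $S_n\ge b$ has mean at most $(b+\log(1/q))/d$. The expected time spent below $b$ afterwards is at most $\sum_n\mathbb P(S_n<0)\le\sum_n(1-cd)^n\le C/d$.

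Finally, at $\lambda=\lambda(y)$ the third inequality gives $\lambda(y)(y-\mu)=\mathbb E(e^\xi-1)\le2\mathcal K(\nu,y)/q$. Thus $\partial_y\log\mathcal K(\nu,y)\le2/(q(y-\mu))$, and integration gives the last claim. ∎

**Lemma 4.** *Let $S_n$ be a random walk independent of $(E_k)$, with bounded steps $\xi$, drift $\mathcal K>0$ and $\vartheta=\mathbb Ee^{-\xi/2}<1$. Put*
$$\tau(u)=\min\Bigl\{n\ge0:\sum_{k=0}^nE_ke^{S_k}>e^u\Bigr\}.$$
*Then $\mathcal K\,\mathbb E\tau(u)-u_+$ is bounded on $\mathbb R$, and $\mathbb E(\tau(u)-Cu)_+\to0$ as $u\to\infty$ for some $C$. If $\xi$ is non-arithmetic, then as $u\to\infty$,*
$$\mathcal K\,\mathbb E\tau(u)-u\longrightarrow\kappa:=\frac{\mathbb E\xi^2}{2\mathcal K}+\gamma-\sum_{n\ge1}\frac1n\,\mathbb E\frac{S_n}{e^{S_n}-1}.$$

*Proof.* The second claim follows from $\mathbb P(\tau(u)>n)\le\mathbb P(E_ne^{S_n}\le e^u)\le\sqrt\pi\,e^{u/2}\vartheta^n$.

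*The unperturbed walk.* We have $\mathbb P(S_n\le1)\le e^{1/2}\vartheta^n$. By the strong Markov property and Minkowski's inequality, the number of visits to any unit interval has second moment at most $C$.

The function $\chi(u)=\mathcal K1_{u\ge0}-u_++\mathbb E(u-\xi)_+$ is bounded, piecewise continuous and compactly supported, with integral $\mathbb E\xi^2/2$. Put $\mathcal R(u)=\sum_{n\ge0}\mathbb P(S_n\le u)$. Telescoping $\mathbb E(u-S_n)_+$ gives
$$\mathcal K\mathcal R(u)-u_+=\sum_n\mathbb E\chi(u-S_n).\tag{15}$$
The right-hand side is bounded. In the non-arithmetic case, Blackwell's theorem (1953) states that the expected number of visits to $(u,u+\delta]$ tends to $\delta/\mathcal K$. So (15) then tends to $\mathbb E\xi^2/(2\mathcal K)$.

*The perturbation.* Put $I_n=\sum_{k\le n}E_ke^{-S_k}$ and $I=\lim_nI_n$. Then $I\ge E_0$ and $\mathbb EI^{1/2}<\infty$. Reversing the order of the steps and of the exponentials gives
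$$\mathbb E\tau(u)=\sum_{n\ge0}\mathbb P(S_n+\log I_n\le u).$$
Fix $j$, and replace $I_n$ by $I_j$ in the terms with $n\ge j$. The sum becomes
$$\sum_{n<j}\mathbb P(S_n+\log I_n\le u)+\mathbb E\mathcal R(u-S_j-\log I_j).$$
In the non-arithmetic case, (15) shows that this equals
$$\frac{u-\mathbb E\log I_j}{\mathcal K}+\frac{\mathbb E\xi^2}{2\mathcal K^2}+o(1).$$

Let $\eta_j=\log(I/I_j)$. The replacement increases the sum by at most the expected number of $n\ge j$ with $u-\log I_j-S_n\in[0,\eta_j)$. Cover this interval by $[0,\delta)$ and unit intervals. By the Cauchy–Schwarz inequality, the increase is at most
$$\delta/\mathcal K+o(1)+C\sum_{i\ge0}\mathbb P(\eta_j>\delta+i)^{1/2}.$$
We have $\eta_j\downarrow0$ and $\mathbb Ee^{\eta_0/4}<\infty$, so the series tends to zero as $j\to\infty$. Letting $u\to\infty$, then $j\to\infty$, then $\delta\to0$, we obtain
$$\mathcal K\,\mathbb E\tau(u)-u\to\frac{\mathbb E\xi^2}{2\mathcal K}-\mathbb E\log I.$$
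The same comparison with $j=0$ and $\delta=1$, using only the boundedness of (15), proves the first claim in all cases.

*The value of $\mathbb E\log I$.* We use a cyclic-shift identity of Chaumont et al. (2001). Let $\Xi$ be the compound Poisson process with holding times $E_k$ and jumps $\xi$. Put $A_t=\int_0^te^{-\Xi_v}dv$, so that $A_\infty=I$.

Shifting the increments on $[0,t]$ cyclically by $v$ preserves the law of the path and its endpoint $\Xi_t$. It turns $A_t$ into
$$A_t^{(v)}=e^{\Xi_v}\bigl(A_t-(1-e^{-\Xi_t})A_v\bigr).$$
Direct integration gives $\int_0^tdv/A_t^{(v)}=\Xi_t/(1-e^{-\Xi_t})$. With $h(x)=x/(e^x-1)>0$, it follows that $\mathbb E[e^{-\Xi_t}/A_t]=\mathbb Eh(\Xi_t)/t$. Therefore
$$\mathbb E\log I=\mathbb E\log A_\delta+\int_\delta^\infty\frac{e^{-t}}t\,dt+\sum_{n\ge1}\mathbb Eh(S_n)\int_\delta^\infty\frac{e^{-t}t^{n-1}}{n!}\,dt.$$
As $\delta\to0$, the first two terms are $\log\delta+o(1)$ and $-\log\delta-\gamma+o(1)$. Hence
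$$\mathbb E\log I=-\gamma+\sum_{n\ge1}\frac{\mathbb Eh(S_n)}n.$$
The series converges geometrically because $h(x)\le e^{-x/2}$. ∎

## References

- Agrawal, S. and Goyal, N. (2013). Further optimal regret bounds for Thompson sampling. *AISTATS*.
- Belomestny, D., Ménard, P., Naumov, A., Tiapkin, D. and Valko, M. (2023). Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms. arXiv:2304.03056.
- Blackwell, D. (1953). Extension of a renewal theorem. *Pacific J. Math.* 3.
- Burnetas, A. and Katehakis, M. (1996). Optimal adaptive policies for sequential allocation problems. *Adv. Appl. Math.* 17.
- Chaumont, L., Hobson, D. and Yor, M. (2001). Some consequences of the cyclic exchangeability property for exponential functionals of Lévy processes. *Séminaire de Probabilités* XXXV.
- Clayton, M. and Berry, D. (1985). Bayesian nonparametric bandits. *Ann. Statist.* 13.
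- Fan, L. and Glynn, P. (2022). The typical behavior of bandit algorithms. arXiv preprint.
- Garivier, A., Hadiji, H., Ménard, P. and Stoltz, G. (2022). KL-UCB-switch: optimal regret bounds for stochastic bandits from both a distribution-dependent and a distribution-free viewpoints. *JMLR* 23.
- Garivier, A., Ménard, P. and Stoltz, G. (2019). Explore first, exploit next: the true shape of regret in bandit problems. *Math. Oper. Res.* 44.
- Han, Q. (2026). Thompson sampling: precise arm-pull dynamics and adaptive inference. arXiv:2601.21131.
- Honda, J. and Takemura, A. (2010). An asymptotically optimal bandit algorithm for bounded support models. *COLT*.
- Honda, J. and Takemura, A. (2015). Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. *JMLR* 16.
- Jin, T., Yang, X., Xiao, X. and Xu, P. (2023). Thompson sampling with less exploration is fast and optimal. *ICML*.
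- Kaufmann, E. (2018). On Bayesian index policies for sequential resource allocation. *Ann. Statist.* 46.
- Kaufmann, E., Korda, N. and Munos, R. (2012). Thompson sampling: an asymptotically optimal finite-time analysis. *ALT*.
- Lai, T. L. (1987). Adaptive treatment allocation and the multi-armed bandit problem. *Ann. Statist.* 15.
- Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.* 6.
- Lai, T. L. and Siegmund, D. (1979). A nonlinear renewal theory with applications to sequential analysis II. *Ann. Statist.* 7.
- Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30.
- Ren, H. and Zhang, C.-H. (2024). On Lai's upper confidence bound in multi-armed bandits. arXiv:2410.02279.
- Riou, C. and Honda, J. (2020). Bandit algorithms based on Thompson sampling for bounded reward distributions. *ALT*.
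- Sellke, M. and Valiant, G. (2026). Thompson sampling is 2-competitive for mistakes. arXiv:2607.12389.
- Thompson, W. R. (1933). On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. *Biometrika* 25.
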